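\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\susp}{\Sigma^{\infty}_{+}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\un}{\underline n}
\newcommand{\coTHH}{\operatorname{coTHH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Cobar}{\operatorname{Cobar}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\tfib}{\operatorname{tfib}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[coTHH by cutting the circle]{Topological coHochschild homology of suspension spectra, by cutting the circle}
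\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological coHochschild homology, free loop spaces, cubical diagrams}
\subjclass[2020]{Primary: 55P35; Secondary: 16T15, 19D55, 55P42}

\begin{abstract}
Topological coHochschild homology (coTHH) is an invariant of coalgebra spectra due to Hess and Shipley, who showed that it takes the suspension spectrum of an EMSS-good space $X$ to the suspension spectrum of the free loop space on $X$. We give a short, self-contained proof of this theorem. Cutting $n$ arcs out of the circle produces a cube of spectra whose total fiber is assembled from $n$-fold smash products of connected spaces, and the theorem follows as $n$ tends to infinity. No spectral sequence, Goodwillie tower, or Blakers--Massey estimate is needed. We also observe that the EMSS-good spaces are exactly the simply connected ones.
\end{abstract}

\maketitle
\tableofcontents

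\section{Introduction}

The diagonal of a space $X$ makes its suspension spectrum $\susp X$ a coalgebra. In \cite{HS}, Hess and Shipley defined the \emph{topological coHochschild homology} of a coalgebra spectrum as the homotopy limit of its cyclic cobar complex, and they established an equivalence
$$\coTHH(\susp X)\simeq \susp \cL X$$
for every \emph{EMSS-good} space $X$, where $\cL X$ is the free loop space \cite[Theorem 3.7]{HS}. Their comparison of $\coTHH(\susp X)$ with $\THH(\susp\Omega X)$ and their agreement theorem for coTHH both depend on this equivalence, as does later work such as \cite{BP,BGS,Zha}. Its content is that $\susp$ commutes with a certain infinite homotopy limit.

In this article we prove the equivalence directly (Theorem \ref{thm:main}). We remove disjoint open arcs from the circle and consider maps from what is left into $X$. A cofinality argument (Proposition \ref{prop:cofinal}) shows that the resulting diagram computes coTHH. The arcs can be filled back in independently of one another, each with a connected space of choices. The error made in using only $n$ arcs is therefore built from $n$-fold smash products of connected spaces (Proposition \ref{prop:cube}), and it disappears in the limit. The hypothesis enters only through the observation that an EMSS-good space is simply connected (Lemma \ref{lem:good}). No finiteness condition on $X$ is required.

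The earlier proofs obtain convergence from substantial theorems. That of \cite{HS} combines Dwyer's theorem on the Eilenberg--Moore spectral sequence \cite{Dwyer}, the theorem of Bousfield and Shipley on pullbacks of convergent cosimplicial spaces \cite{Bousfield,Shipley}, and Bousfield's passage from ordinary to generalized homology. For finite simply connected complexes the equivalence was known before \cite{HS}, as a description of the dual of $\THH(DX)$, where $DX$ is the Spanier--Whitehead dual of $X_+$. Kuhn \cite{Kuhn} derived a more general statement from Arone's convergence theorem for the Goodwillie tower of a stable mapping space \cite{Arone}. See also Malkiewich \cite{Malkiewich}, who attributes the case of the circle to R.~Cohen and refines it equivariantly. Here the place of all these convergence theorems is taken by Proposition \ref{prop:cube}, which we prove in two paragraphs from formal properties of spectra.

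The ideas that we combine have the following sources. Removing disjoint arcs is Goodwillie's cutting method for spaces of knots, described in \cite[Section 3]{Sinha}. Sinha passes from it to a cosimplicial model using the cofinality of punctured cubes in the truncations of $\Delta$; see also \cite[1.2.4.17]{Lurie}. Proposition \ref{prop:cofinal} is the untruncated form of that statement, which is easier to prove. Proposition \ref{prop:cube} is a stable form of the classical connectivity estimate for fiberwise joins, and it could also be deduced from Goodwillie's dual Blakers--Massey theorem \cite[Section 2]{Goodwillie}. Blomquist and Harper \cite{BH} use Goodwillie's estimates to commute $\Sigma^\infty$ with the totalization of a different cosimplicial space. Our contribution is to assemble these ideas into a proof that needs none of that machinery. We have not found this argument in the literature.

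\section{Topological coHochschild homology and free loop spaces}

In this section we describe coTHH of a suspension spectrum, state the theorem, and prove it. The two general facts about homotopy limits used in the proof are established in Appendix \ref{app}.

\begin{notn}
Spaces are simplicial sets, and spectra may be taken in any of the standard monoidal models. Smash products of spectra and fibers of maps of spectra are always derived.
\begin{itemize}
\item For a finite CW complex $K$, we write $\map(K,X)$ for the singular complex of the space of continuous maps $K\to |X|$. In particular, $\cL X=\map(S^1,X)$. If $K$ is a finite set, the natural map $X^K\to\map(K,X)$ is a weak equivalence.
\item A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees less than $n$. Homotopy colimits of $n$-connective spectra are $n$-connective, and the smash product of an $m$-connective and an $n$-connective spectrum is $(m+n)$-connective.
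\item We write $\cP$ for the poset of nonempty finite sets of positive integers, ordered by inclusion, and $\cP_n$ for the subposet of nonempty subsets of $\un=\{1,\dots,n\}$.
\item An \emph{$n$-cube} of spectra is a functor $Y$ on the poset of all subsets of $\un$. Its \emph{total fiber} is
$$\tfib Y=\fib\Big(Y(\emptyset)\to\holim_{\cP_n}Y\Big).$$
It can be computed by taking fibers in each of the $n$ directions in turn \cite[Section 1]{Goodwillie}.
\item We identify each nonempty finite totally ordered set with the object $[n]=\{0<\dots<n\}$ of $\Delta$ to which it is uniquely isomorphic. This defines a functor $c\colon\cP\to\Delta$.
\end{itemize}
\end{notn}

\subsection{coTHH of a suspension spectrum}

For a coalgebra spectrum $C$, the spectrum $\coTHH(C)$ is the derived totalization, that is, the homotopy limit over $\Delta$, of the cyclic cobar complex $[n]\mapsto C^{\wedge(n+1)}$ \cite[Section 3.1]{HS}. When $C=\susp X$, this complex is obtained by applying $\susp$ to the cosimplicial space $[n]\mapsto X^{n+1}$, in which
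$$d^i(x_0,\dots,x_n)=\begin{cases}(x_0,\dots,x_i,x_i,\dots,x_n)& 0\le i\le n,\\ (x_0,\dots,x_n,x_0)& i=n+1,\end{cases}$$
and $s^i$ omits $x_{i+1}$.

It is convenient to index the coordinates as follows. For $I$ in $\Delta$, let $G(I)$ be the set of initial segments of $I$, with the two segments $\emptyset$ and $I$ identified. Taking preimages makes $G$ a contravariant functor; it is the simplicial circle $\Delta[1]/\partial\Delta[1]$. Label the elements of $G([n])$ by their cardinalities $j=0,\dots,n+1$, read modulo $n+1$. The $i$th face and degeneracy operators fix $j$ if $j\le i$, and otherwise send it to $j-1$ and $j+1$, respectively. They therefore induce exactly the maps $d^i$ and $s^i$ above, so that
\begin{equation}\label{eq:cothh}
\coTHH(\susp X)\simeq\holim_{I\in\Delta}\susp\map(G(I),X).
\end{equation}

\begin{defn}\cite[Definition 3.6]{HS}\label{def:good}
A Kan complex $X$ is \emph{EMSS-good} if it is connected and, for the path fibration $\Omega X\to PX\to X$, the action of $\pi_1X$ on each homology group $H_i(\Omega X;\bZ)$ of the fiber is nilpotent.
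\end{defn}

Recall that an action of a group $\pi$ on an abelian group is nilpotent if some power of the augmentation ideal of $\bZ[\pi]$ acts as zero.

\begin{thm}\cite[Theorem 3.7]{HS}\label{thm:main}
For every EMSS-good space $X$, there is a natural equivalence of spectra
$$\susp\cL X\simeq\coTHH(\susp X).$$
\end{thm}

The proof is given in Section \ref{sec:cut}. It uses the hypothesis in the following form.

\begin{lem}\label{lem:good}
A Kan complex is EMSS-good if and only if it is simply connected.
\end{lem}

\begin{proof}
Let $X$ be EMSS-good, and let $g\in\pi_1X$. The action on $H_0(\Omega X;\bZ)=\bZ[\pi_1X]$ is by translation, so $(g-1)^N=0$ for some $N\ge1$. This equation holds in the group ring of the cyclic group $\langle g\rangle$. Hence every homomorphism $\chi\colon\langle g\rangle\to\bC^\times$ satisfies $(\chi(g)-1)^N=0$, i.e., $\chi(g)=1$. Every cyclic group embeds in $\bC^\times$, so $g=1$. The converse is clear.
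\end{proof}

\subsection{Cutting the circle}\label{sec:cut}

Write $S^1=[0,1]/(0\sim1)$. Choose real numbers $0<a_1<a_2<\dots<1$, and let $U_i$ be the open arc $(a_{2i-1},a_{2i})$. For every finite set $I$ of positive integers, put
$$K_I=S^1\smallsetminus\bigcup_{i\in I}U_i\qquad\text{and}\qquad Y(I)=\susp\map(K_I,X).$$
Restriction of maps makes $Y$ a covariant functor of $I$, and $Y(\emptyset)=\susp\cL X$.

\begin{lem}\label{lem:cut}
For any space $X$, there is a natural equivalence
$$\coTHH(\susp X)\simeq\holim_{\cP}Y.$$
\end{lem}

\begin{proof}
For $I\in\cP$, consider the map
$$K_I\to G(I)\colon t\mapsto\{i\in I\mid U_i\subset[0,t]\}.$$
It is well defined, since $0$ and $1$ are sent to $\emptyset$ and $I$, and it is natural for inclusions $I\subset J$. The space $K_I$ is a disjoint union of $|I|$ closed arcs, and these arcs are the fibers of the map, which is therefore a homotopy equivalence. We obtain equivalences $\susp\map(G(I),X)\to Y(I)$, natural in $I\in\cP$. The lemma now follows from \eqref{eq:cothh} and Proposition \ref{prop:cofinal}.
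\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cut}, it suffices to show that the map
$$\gamma\colon\susp\cL X=Y(\emptyset)\to\holim_{\cP}Y$$
given by restriction has contractible fiber. Let $\Phi_n$ be the total fiber of the $n$-cube obtained by restricting $Y$ to the subsets of $\un$. Since $\cP$ is the increasing union of the $\cP_n$, we have $\holim_{\cP}Y\simeq\holim_n\holim_{\cP_n}Y$, and so
$$\fib\gamma\simeq\holim_n\Phi_n.$$

Fix $n$, and set
$$B=\map(K_{\un},X)\qquad\text{and}\qquad E_i=\map(K_{\un}\cup U_i,X)\quad\text{for } i\in\un.$$
The space $K_{\un}\cup U_i$ is obtained from $K_{\un}$ by attaching a $1$-cell. Restriction $E_i\to B$ is thus a Kan fibration, each fiber of which is a space of paths in $|X|$ with prescribed endpoints. By Lemma \ref{lem:good}, these fibers are nonempty and connected.

For $I\subset\un$, a map on $K_I$ is the same as a map on $K_{\un}$ together with an extension over each arc $U_i$ with $i\in\un\smallsetminus I$. In other words, $\map(K_I,X)$ is the fiber product over $B$ of the $E_i$ with $i\in\un\smallsetminus I$, and the restriction maps are the projections. By Proposition \ref{prop:cube}, $\Phi_n$ is $n$-connective.

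For each $k$, the tower $\{\pi_k\Phi_n\}_n$ is therefore eventually zero. The outer terms of the Milnor sequence
$$0\to{\lim_n}^1\,\pi_{k+1}\Phi_n\to\pi_k\holim_n\Phi_n\to\lim_n\pi_k\Phi_n\to0$$
vanish, whence $\fib\gamma$ is contractible.
\end{proof}

We close the section with three remarks that are not needed for the proof.

\begin{rmk}
The equivalence $\gamma$ is the canonical map $\susp\holim\to\holim\susp$. Indeed, for $n\ge2$ the $n$-cube of spaces $I\mapsto\map(K_I,X)$ is homotopy cartesian, as it consists of fiber products of fibrations. Restriction therefore identifies $\cL X$ with $\holim_{\cP}\map(K_I,X)\simeq\holim_{\Delta}\map(G(I),X)$.
\end{rmk}

\begin{rmk}
If $X$ is pointed, we can base each $K_I$ at $0$ and each $G(I)$ at $\emptyset$, and use based maps throughout. The fibers of $E_i\to B$ are unchanged, so the same proof gives the equivalence $\Cobar(\susp X)\simeq\susp\Omega X$ of \cite[Proposition 3.15]{HS}.
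\end{rmk}

\begin{rmk}
The action in Definition \ref{def:good} is the monodromy of the path fibration, which is the action that appears in \cite{Dwyer} and in the proofs of \cite{HS}. In view of Lemma \ref{lem:good}, one might hope to replace it by the conjugation action of $\pi_1X$ on $H_*(\Omega X;\bZ)$, but the theorem would then be false.

Take $X=K(\bZ/2,1)$, for which the conjugation action is trivial, and write $W/3$ for the cofiber of multiplication by $3$ on a spectrum $W$. Each $X^{n+1}$ has the mod $3$ homology of a point, so $(\susp X^{n+1})/3\to\bS/3$ is an equivalence. As $W\mapsto W/3$ commutes with homotopy limits, $\coTHH(\susp X)/3\simeq\bS/3$, which has $\pi_0=\bZ/3$. On the other hand, $\cL X$ has two components, so $\pi_0\big((\susp\cL X)/3\big)=(\bZ/3)^2$.
\end{rmk}

\appendix
\section{Homotopy limits of cosimplicial and cubical spectra}\label{app}

Here we prove the two general statements used above. The first replaces $\Delta$ by the poset $\cP$, and the second is the connectivity estimate.

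\begin{prop}\label{prop:cofinal}
For every cosimplicial spectrum or space $Z$, the natural map
$$\holim_{\Delta}Z\to\holim_{\cP}Z\circ c$$
is an equivalence.
\end{prop}

\begin{proof}
By the cofinality theorem for homotopy limits \cite[XI.9.2]{BK}, \cite[19.6.7]{Hirschhorn}, it suffices to show that each comma category $c\downarrow[k]$ has contractible nerve. This category is the nonempty poset of order-preserving maps $f\colon I\to[k]$ with $I\in\cP$, ordered by extension.

A map from a sphere to the realization of its nerve factors through that of a finite subposet $Q$. Choose an integer $m$ larger than every element of the domain of every $f\in Q$. Let $e\colon\{m\}\to[k]$ be the map with value $k$. For each $f\in Q$, the union $f\cup e$ is order-preserving, and the natural inequalities
$$f\le f\cup e\ge e$$
provide a homotopy from the inclusion $Q\to c\downarrow[k]$ to a constant map.
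\end{proof}

\begin{prop}\label{prop:cube}
Let $E_1\to B,\dots,E_n\to B$ be Kan fibrations with nonempty, connected fibers. For $I\subset\un$, let $E(I)$ be the fiber product over $B$ of the $E_i$ with $i\in\un\smallsetminus I$, so that $E(\un)=B$. Then the total fiber of the $n$-cube $I\mapsto\susp E(I)$ is $n$-connective.
\end{prop}

\begin{proof}
Suppose first that $B$ is a point. Since $\susp$ takes products to smash products, the cube is the smash product of the $n$ maps $\varepsilon_i\colon\susp E_i\to\bS$, one in each direction. Smashing with a spectrum preserves fiber sequences, so taking fibers one direction at a time shows that the total fiber is
$$\fib\varepsilon_1\wedge\dots\wedge\fib\varepsilon_n.$$
A vertex of $E_i$ splits $\varepsilon_i$ and identifies its fiber with $\Sigma^\infty E_i$, which is $1$-connective because $E_i$ is connected. The smash product is thus $n$-connective.

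In general, any space $E$ over $B$ is the homotopy colimit of its pullbacks $\sigma^*E$ to the simplices $\sigma\colon\Delta[k]\to B$, naturally in $E$. (In the bisimplicial set defining this homotopy colimit, the part lying over a simplex $x$ of $E$ is the nerve of the category of simplices of $B$ under the image of $x$, which has an initial object.) Both $\susp$ and total fibers of cubes of spectra commute with homotopy colimits, the latter because fibers are desuspended cofibers. Hence
$$\tfib\big(\susp E(-)\big)\simeq\hocolim_{\sigma\colon\Delta[k]\to B}\ \tfib\big(\susp\sigma^*E(-)\big).$$
Each $E(I)\to B$ is a Kan fibration, so the cube $\sigma^*E(-)$ is weakly equivalent to the cube of fibers over a vertex of $\sigma$. By the first paragraph, every term of the homotopy colimit is $n$-connective, and therefore so is the homotopy colimit.
\end{proof}

\end{document}
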